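# Superfluidity and Hysteresis in Nonlinear Lattices without Any Uniform Repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known ways of making a Bose-Einstein condensate superfluid in a nonlinear lattice rely on a uniform repulsion or on an added linear lattice. We prove, in the continuum Gross-Pitaevskii model, that coherent coupling between two components is enough. For every nonzero Rabi frequency we construct smooth lattices of zero or negative mean that carry a dynamically, energetically and nonlinearly stable Bloch band, even if the interspecies interaction vanishes or is attractive. The stable band can cover any prescribed number of Brillouin zones at finite coupling. We also prove that the coupling is indispensable, and that the lowest state of out-of-phase sinusoidal lattices can be stabilized if and only if the two species repel each other.

*Introduction.—* Optical Feshbach resonances make it possible to modulate the interaction in a Bose-Einstein condensate periodically in space [1]. The result is a nonlinear lattice (NL) [2], called pure when the modulation has zero mean. A basic question is whether a pure NL can carry a superfluid.

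Calculations for one component indicate that it cannot. The lowest state is dynamically unstable unless a uniform repulsion is added [3]. States near the edge of the Brillouin zone (BZ) can be dynamically stable [3,4], but they are Landau unstable [5]. Watanabe and Zhang [6] found numerically that two coherently coupled components can be dynamically stable at rest. In a discrete model they also found a hysteretic branch, and stability in the whole BZ in the strong-coupling limit. Their stable examples contain a uniform interspecies repulsion $g_{ab}>0$. Later numerical studies treated Rabi-coupled repulsive condensates in linear lattices [7] and stabilized an NL by adding a linear lattice [5]. To our knowledge, no superfluid has been found with neither a uniform repulsion nor a linear potential.

In this work we construct one. It is a crystal of Josephson vortices [8] in which each component has a node where its interaction is attractive, while the other component carries the phase coherence across the node. Compared with Ref. [6], we remove the repulsion, obtain energetic and nonlinear stability, and pass the BZ edge at finite coupling. The price is that the NLs are not sinusoidal and the band is an excited one. We show that the second restriction is unavoidable, and we treat the sinusoidal NLs separately. Designing the coefficients around a chosen state is the known inverse approach [9]; the task here is to make that state a local energy minimum.

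*Setup.—* We set $\hbar=m=1$. The Gross-Pitaevskii equation for $\psi=(\psi_a,\psi_b)^\intercal$ is $i\partial_t\psi=\delta F/\delta\psi^*$, with

$$
F=\int\Big[\tfrac12|\psi'|^2-\mu n-\Omega\,\mathrm{Re}(\psi_a^*\psi_b)+\tfrac12\sum_\sigma g_\sigma(x)|\psi_\sigma|^4+g_{ab}|\psi_a|^2|\psi_b|^2\Big]dx. \tag{1}
$$

This is the continuum model of Ref. [6] with the sign of $\psi_b$ reversed. The total density and current are $n=|\psi|^2$ and $j=\mathrm{Im}\,\psi^\dagger\psi'$. The $g_\sigma$ are smooth with period $d$. A Bloch state is a stationary state with $\psi(x+d)=e^{ikd}\psi(x)$, and the first BZ is $|k|\le k_0=\pi/d$.

We write $\bar\sigma$ for the other component, $\langle\cdot\rangle$ for the cell average, and $\|\cdot\|$, $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms. The positive constants $c,C$ may change from line to line.

Let $Q[\delta]$ be the quadratic term of $F[\psi+\delta]$. Landau stability means $Q\ge0$ on the whole line [10]. If $n>0$, every perturbation has a unique splitting

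$$
\delta=iw\psi+\zeta,\qquad w(x)\in\mathbb R,\qquad \mathrm{Im}\,\psi^\dagger\zeta=0 .
$$

We call a Bloch state *superfluid* if, on the whole line,

$$
Q\ge c\big(\|w'\|^2+\|\zeta\|_1^2\big). \tag{2}
$$

This condition implies Landau stability and has two further consequences.

First, a Bogoliubov mode of frequency $\omega$ obeys $Q=\omega\Sigma$. Here $Q$ is extended as a Hermitian form, and $\Sigma$ is the real, indefinite Bogoliubov norm. A nonreal $\omega$ forces $Q=\Sigma=0$. By Eq. (2), which holds in each Bloch sector, the mode is then the global phase rotation, which has $\omega=0$. The state is therefore dynamically stable. A transverse wave number $q_\perp$ adds $q_\perp^2\|\delta\|^2/2$ to $Q$, so this also holds in three dimensions.

Second, on a one-dimensional ring of any number of cells, with the Bloch boundary condition, the state is a nondegenerate local minimum of the conserved $F$ modulo its phase. It is therefore nonlinearly (orbitally) stable in $H^1$ by the usual Lyapunov argument.

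Our main result is the following.

**Theorem 1.** *Fix $\Omega>0$ and any real numbers $g_{ab}$ and $g^{(0)}$, which may be zero or negative. For every $d>0$ there are smooth NLs of minimal period $d$, with*

$$
g_b(x)=g_a(x+d/2),\qquad \langle g_a\rangle=\langle g_b\rangle=g^{(0)},
$$

*and a value of $\mu$, with these properties.*

1. *There is a smooth band of superfluid Bloch states for $|k|\le k_*$, with $k_*>0$. Its current is odd and strictly increasing in $k$.*
2. *For large $d$ one can take $k_*/k_0\ge c\sqrt d$, with $c$ independent of $d$.*
3. *If $g_{ab}=g^{(0)}=0$, one can take $k_*/k_0\ge c(\Omega d^2)^{1/4}$ whenever $\Omega d^2\ge C$, with absolute constants.*

*Reduced model.—* We eliminate the common phase by working at fixed current, as is done for superconducting wires [11]. For real $J$, define

$$
G_J=F-\int\frac{(j-J)^2}{2n}\,dx. \tag{3}
$$

Under $\psi\to e^{iw(x)}\psi$, the current changes by $nw'$ and the kinetic energy density by $jw'+nw'^2/2$. Hence $G_J$ changes only by the boundary term $J\int w'dx$.

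Let $G^{(2)}$ denote the quadratic term of $G_J$. At a stationary state of current $J$, the direction $iw\psi$ lies in its kernel, so

$$
Q[iw\psi+\zeta]=G^{(2)}[\zeta]+\int\frac{(\delta j)^2}{2n}dx,\qquad \delta j=nw'+2\,\mathrm{Im}\,\zeta^\dagger\psi' . \tag{4}
$$

Take a smooth periodic reference field $\psi_0$ with $|\psi_0|>0$. Let $S$ be the space of fields with $\mathrm{Im}\,\psi_0^\dagger\zeta=0$ at every point. Suppose that a periodic $H^1$ field $\chi\in\psi_0+S$, with $\psi_0^\dagger\chi>0$, satisfies two conditions:

- (A) $G_J$ is stationary at $\chi$ under periodic variations in $S$.
- (B) At $\chi$, $G^{(2)}[\zeta]\ge c\|\zeta\|_1^2$ for all $\zeta\in S$ on the whole line.

Every variation is the sum of some $iw\chi$ and an element of $S$, and this splitting is bounded in $H^1$. Thus $\chi$ is a stationary point of $G_J$ without constraint. So is

$$
\psi=e^{i\vartheta}\chi,\qquad \vartheta'=\frac{J-j[\chi]}{|\chi|^2},\qquad k=\langle\vartheta'\rangle . \tag{5}
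$$

Since $j[\psi]=J$, this field is also stationary for $F$. Condition (B) and Eq. (4) give Eq. (2). Hence (A) and (B) produce a superfluid Bloch state.

*Obstructions to stabilization.—* We first show what any solution of the problem must contain.

**Theorem 2.**

*(a) A single component with $g\not\equiv0$ and $\langle g\rangle\le0$ has no nonzero Landau-stable Bloch state, in any band and at any $k$.*

*(b) Let $\Omega>0$, $g_{ab}\le0$ and $\langle g_a+g_b\rangle\le0$, with $g_a$ nonconstant. Then every periodic stationary state with $\psi_a,\psi_b>0$ is dynamically unstable. This includes the lowest state at $k=0$ at any density.*

Both proofs divide the equation by the cube of the amplitude, a device from the theory of indefinite elliptic problems [12].

To prove (a), suppose $Q\ge0$. If $\psi$ had a zero, it would carry no current and be real up to a constant phase. It would then be an oscillating zero mode of the Schrödinger operator governing imaginary perturbations. That operator would have negative spectrum, which is excluded. Hence $\phi=|\psi|>0$, and

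$$
-\tfrac12\phi''+\frac{j^2}{2\phi^3}+g\phi^3=\mu\phi. \tag{6}
$$

Repeat a periodic amplitude variation $\phi y$ over many cells, and choose $w$ there so that $\delta j=0$. The accumulated phase can be unwound over a long distance at arbitrarily small cost. Equations (3), (4) and (6) then give

$$
\big\langle\tfrac12\phi^2y'^2+2(g\phi^4-j^2\phi^{-2})y^2\big\rangle\ge0 .
$$

The choice $y=1$ gives $\langle g\phi^4\rangle\ge0$. Multiplying Eq. (6) by $\phi$ and averaging then shows $\mu\ge0$.

Put $X=\langle\phi'^2/\phi^4\rangle$ and $Y=j^2\langle\phi^{-6}\rangle$. The choice $y=\phi^{-2}$ gives $Y\le X+\langle g\rangle$. Dividing Eq. (6) by $\phi^3$, we obtain

$$
\langle g\rangle=\mu\langle\phi^{-2}\rangle+\tfrac32X-\tfrac12Y\ge X-\tfrac12\langle g\rangle .
$$

Since $\langle g\rangle\le0$, this forces $X=\langle g\rangle=0$. Then $\phi$ and $g$ are constant, so $g\equiv0$, a contradiction.

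For (b), write $\psi_\sigma=\phi_\sigma>0$ and $\tilde\mu=\mu+\Omega/2$. Divide each stationary equation by $\phi_\sigma^3$, average and add:

$$
\begin{aligned}
\tilde\mu\sum_\sigma\langle\phi_\sigma^{-2}\rangle={}&\sum_\sigma\Big\langle g_\sigma+g_{ab}\frac{\phi_{\bar\sigma}^2}{\phi_\sigma^2}-\frac{3\phi_\sigma'^2}{2\phi_\sigma^4}\Big\rangle\\
&+\frac\Omega2\big\langle(\phi_a-\phi_b)(\phi_a^{-3}-\phi_b^{-3})\big\rangle\le0 .
\end{aligned}
$$

Let $L_+$ and $L_-$ be the operators of $Q$ on real and imaginary perturbations. Multiplying the equations by $\phi_\sigma$ gives

$$
\langle\phi^\intercal L_+\phi\rangle=2\tilde\mu\langle n\rangle-\langle|\phi'|^2\rangle-\Omega\langle(\phi_a-\phi_b)^2\rangle<0,
$$

because $\phi$ is not constant. Thus $L_+$ has a negative direction at small Bloch wave number $q$.

On fields $\phi_\sigma y_\sigma$, the form of $L_-$ is

$$
\tfrac12\int\Big(\sum_\sigma\phi_\sigma^2|y_\sigma'|^2+\Omega\phi_a\phi_b|y_a-y_b|^2\Big)dx,
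$$

which is positive definite for $q\ne0$. Therefore $L_-^{1/2}L_+L_-^{1/2}$ has a negative eigenvalue $\omega^2$. Finally, taking moduli cannot raise the energy, so the lowest periodic state is positive up to a common phase, by the maximum principle. ∎

Theorems 1 and 2(a) show that, for $g_{ab}=0$, pure NLs carrying a superfluid exist exactly when $\Omega\neq0$. Theorem 2(b) tells us to look for a state whose relative phase varies in space.

*Stabilization of static systems.—* We construct a reference field with nodes, prove that its reduced energy is positive, and then choose the NLs.

**Step 1: the vortex crystal.** Take smooth odd functions $h(\xi)$ and $\alpha(\xi)$ such that

$$
h(3\pi-\xi)=h(\xi),\qquad \alpha(3\pi-\xi)=\tfrac\pi2-\alpha(\xi),\qquad h_\xi=f\cos\xi,
$$

with $f$ smooth and positive. We require $\alpha_\xi(0)>0$, and $h>0$ and $0<\alpha<\pi/2$ on $(0,3\pi)$.

Put $\nu=\sin\alpha\cos\alpha$, so that $h/\nu$ is smooth and positive. Define the coordinate $x$, with $x=0$ at $\xi=0$, and the field $\psi_{0\sigma}=\phi_\sigma e^{i\theta_\sigma}$ by

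$$
\frac{d\xi}{dx}=p=\sqrt{\frac{\Omega h}{2f\nu}},\qquad R=\frac{h}{\nu\sqrt p},\qquad(\phi_a,\phi_b)=R(\sin\alpha,\cos\alpha), \tag{7}
$$

$$
\theta_a=\frac\pi2+\int_0^\xi\cos^2\alpha\,d\xi,\qquad\theta_b=-\int_0^\xi\sin^2\alpha\,d\xi .
$$

The relative phase is $\xi+\pi/2$. With $d=\int_0^{6\pi}d\xi/p$, the symmetries of $h$ and $\alpha$ give

$$
\psi_0(x+d/2)=\sigma_x\psi_0^*(x). \tag{8}
$$

Thus $\psi_0$ has period $d$ and positive total density $R^2$. Each component has one simple node per cell.

The component currents are $j_a=-j_b=h^2$, so $j=0$. Equation (7) gives

$$
j_a'=2hfp\cos\xi=\Omega\phi_a\phi_b\sin(\theta_a-\theta_b),
$$

which is the stationary continuity equation. Consequently $\psi_0$ solves

$$
-\tfrac12\psi_{0\sigma}''+V_\sigma\psi_{0\sigma}-\tfrac\Omega2\psi_{0\bar\sigma}=0,\qquad
2V_\sigma=\frac{\phi_\sigma''-\Omega\phi_{\bar\sigma}\sin\xi}{\phi_\sigma}-\theta_\sigma'^2 . \tag{9}
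$$

The numerator is odd about each node, so $V_\sigma$ is real and smooth.

The field would be stationary for Eq. (1) if $g_\sigma\phi_\sigma^2$ were equal to

$$
M_\sigma=\mu+V_\sigma-g_{ab}\phi_{\bar\sigma}^2 .
$$

Let $G_{\rm ref}^{(2)}$ be the form $G^{(2)}$ at $\psi_0$ and $J=0$, with $g_\sigma\phi_\sigma^2$ replaced by $M_\sigma$. For $\zeta_\sigma=e^{i\theta_\sigma}(u_\sigma+iv_\sigma)$, it reads

$$
\begin{aligned}
G_{\rm ref}^{(2)}=\int\Big[&\tfrac12|\zeta'|^2+\sum_\sigma\big(V_\sigma|\zeta_\sigma|^2+2M_\sigma u_\sigma^2\big)-\Omega\,\mathrm{Re}\,\zeta_a^*\zeta_b\\
&+4g_{ab}\phi_a\phi_bu_au_b-\frac{(\delta j)^2}{2R^2}\Big]dx .
\end{aligned} \tag{10}
$$

**Step 2: the relative-phase energy.** On $S$ we have $(v_a,v_b)=z(\cos\alpha,-\sin\alpha)$ for a real function $z$, and

$$
\delta j=-2R\alpha'z+2\sum_\sigma\phi_\sigma\theta_\sigma'u_\sigma .
$$

Put $s=R\nu=h/\sqrt p$. Direct differentiation gives

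$$
\cos^2\alpha\,\frac{\phi_a''}{\phi_a}+\sin^2\alpha\,\frac{\phi_b''}{\phi_b}=\frac{s''}{s}+3\alpha'^2 .
$$

At $u=0$ we also have $|v'|^2=z'^2+\alpha'^2z^2$ and $(\delta j)^2/R^2=4\alpha'^2z^2$. The terms in $\alpha'^2$ cancel, and $2G_{\rm ref}^{(2)}$ becomes

$$
P=\int\Big[z'^2+\Big(\frac{s''}{s}-\frac{\Omega\sin\xi}{\nu}\Big)z^2\Big]dx .
$$

The Liouville substitution $Z=\sqrt p\,z$ turns this into

$$
P=\int(Z_\xi^2+WZ^2)\,d\xi,\qquad W=\frac{h_{\xi\xi}-2f\sin\xi}{h}. \tag{11}
$$

The sign of $P$ therefore depends only on the current–phase relation $j_a=h^2$. Note that $Z$ need not vanish at a node, so perturbations that fill the node are included.

**Step 3: a stable current–phase relation.** It suffices to specify $h$ on $[0,3\pi/2]$. Set $\kappa=100$ and $\xi_1=1/20$.

- On $[0,\xi_1]$, take $h\propto\sinh(\kappa\xi)/\cos\xi$ with $h(\xi_1)=1$. Then $W=1+\kappa^2$.
- Continue $f$ smoothly and positively, with $\int_{\xi_1}^{5\pi/4}f\,d\xi\le0.005$. On this interval $|h-1|\le0.005$.
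- On $[5\pi/4,4\pi/3]$, choose $f>0$ so that $h$ falls to $1/2$ and joins the next piece smoothly.
- On $[4\pi/3,3\pi/2]$, take $h^4=(\cos^2\xi+\epsilon^2\beta)/4$. Here $\beta(\xi)$ is a fixed smooth cutoff, equal to $0$ near the left end and $1$ near the right end. For small $\epsilon>0$, $f$ is positive.

The potential $W$ is even and $3\pi$-periodic. We may therefore estimate Eq. (11) on $[0,3\pi/2]$ with free ends. On the first interval,

$$
\int_0^{\xi_1}(Z_\xi^2+\kappa^2Z^2)\,d\xi\ge\kappa\tanh(\kappa\xi_1)\,Z(\xi_1)^2 .
$$

On the rest, put $Z=hy$. Integration by parts gives the contribution

$$
\int_{\xi_1}^{3\pi/2}\big(h^2y_\xi^2-2hf\sin\xi\;y^2\big)d\xi-\big[\kappa\coth(\kappa\xi_1)+\tan\xi_1\big]y(\xi_1)^2 . \tag{12}
$$

The net negative coefficient at $\xi_1$ is $200/\sinh10+\tan(1/20)<0.07$. The potential term is negative only for $\xi<\pi$, with total weight below $0.011$. All negative terms together are thus at most $0.09\max y^2$, with the maximum taken over $I=[\xi_1,4\pi/3]$.

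Two of the positive terms are

$$
T=\int_Ih^2y_\xi^2\,d\xi,\qquad B=-\int_{5\pi/4}^{4\pi/3}(h^2)_\xi\tan\xi\;y^2\,d\xi .
$$

Since $\tan\xi\ge1$ in $B$, its total weight is at least $0.995^2-1/4>0.74$. Also $\int_Ih^{-2}d\xi<5.1$. By the Cauchy–Schwarz inequality,

$$
\max_Iy^2\le\Big(\sqrt{B/0.74}+\sqrt{5.1\,T}\Big)^2\le7(T+B).
$$

The negative terms therefore use at most $0.63(T+B)$. What remains is $0.37(T+B)$, the term $\int_0^{\xi_1}Z^2d\xi$, and the positive integral in Eq. (12) over $[4\pi/3,3\pi/2]$. These give $P\ge c\|z\|^2$. The potential in $P$ is bounded, so $P\ge c\|z\|_1^2$ as well.

After one integration by parts, the terms of Eq. (10) containing $u$ are at least

$$
\tfrac12\|u'\|^2+(2\mu-C)\|u\|^2-C\|u\|\,\|z\|_1,
$$

where $C$ does not depend on $\mu$. We fix $\mu$ so large that $M_\sigma>0$ and

$$
G_{\rm ref}^{(2)}[\zeta]\ge c_0\|\zeta\|_1^2\qquad(\zeta\in S). \tag{13}
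$$

This holds both on the line and for periodic fields on one cell. Multiplying $\psi_0$ by any positive constant leaves the argument intact, so $g_{ab}n$ need not be small.

**Step 4: the period.** Fix $\alpha$ equal to $\pi/4$ on $[4\pi/3,5\pi/3]$. Where $\beta=1$, Eq. (7) gives

$$
p^2=\frac{2\Omega(\cos^2\xi+\epsilon^2)}{|\sin\xi|},\qquad R^4=\frac{2|\sin\xi|}{\Omega}.
$$

Thus $d\to\infty$ as $\epsilon\to0$, while $\psi_0$ and $p^2$ remain uniformly smooth functions of $\xi$. The following bounds are then independent of $d$:

- $R$ is bounded above and away from zero, and all coefficients used above are bounded.
- $\int_{\rm cell}|\psi_0'|^2dx=\int_0^{6\pi}p\,|\partial_\xi\psi_0|^2d\xi\le C$.
- $|\phi_\sigma|$ is comparable to the smaller of $1$ and the distance to its nearest node.

On $[4\pi/3,3\pi/2]$, the potential term of Eq. (12) equals $2\Omega\int|\sin\xi|z^2dx$, which is at least $\sqrt3\,\Omega\int z^2dx$. The remaining pieces do not depend on $\epsilon$. Hence $\mu$ and $c_0$ can be chosen independently of $d$ for all large $d$.

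Smaller periods are obtained by changing $\alpha$, which does not enter Eq. (11). If $\nu\to0$ almost everywhere, then

$$
d=2\int_0^{3\pi}\sqrt{\frac{2f\nu}{\Omega h}}\,d\xi\to0
$$

by dominated convergence. The admissible $\alpha$ form a convex set, so every $d>0$ is attained.

**Step 5: the lattices.** For a small $\eta\le1/d$, define

$$
g_\sigma(x)=\frac{M_\sigma}{\phi_\sigma^2+\eta^2}-\frac{A\,\eta^2}{(\phi_\sigma^2+\eta^2)^2}, \tag{14}
$$

with the constant $A$ fixed by $\langle g_\sigma\rangle=g^{(0)}$. By Eq. (8), one value of $A$ serves both components, and $g_b(x)=g_a(x+d/2)$.

The cell integral of the first term is $O(d+1/\eta)$. That of $\eta^2/(\phi_\sigma^2+\eta^2)^2$ is at least $c/\eta$. Hence $|A|\le C$. The function $g_\sigma$ can be negative only within a distance $O(\eta)$ of its node. It reaches size $\eta^{-2}$ in that region and nowhere else in the cell, so its minimal period is $d$.

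The lattice and the mismatch $U_\sigma=g_\sigma\phi_\sigma^2-M_\sigma$ satisfy

$$
|g_\sigma|\le\frac{C}{\phi_\sigma^2+\eta^2},\qquad|U_\sigma|\le\frac{C\eta^2}{\phi_\sigma^2+\eta^2}.
$$

Over any unit interval, therefore,

$$
\int|U_\sigma|\le C\eta,\qquad\int|g_\sigma\phi_\sigma|\le C\ln\frac1\eta,\qquad\int|g_\sigma|\le\frac C\eta . \tag{15}
$$

*Energy band structure.—* We now correct $\psi_0$ to exact solutions in the NLs (14), both at rest and with a current. Consider $G_J$ per cell on the ball of periodic fields

$$
\chi\in\psi_0+S,\qquad\|\chi-\psi_0\|_1\le\rho=c_1\sqrt\eta .
$$

All constants below are uniform along the large-$d$ family of Step 4.

We first compare $G^{(2)}$ at $\chi$ with $G^{(2)}_{\rm ref}$. In one dimension,

$$
\int|b||\zeta|^2dx\le C\|\zeta\|_1^2\,\sup_x\int_x^{x+1}|b| .
$$

The coefficients coming from the intraspecies terms differ from those of Eq. (10) by at most

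$$
C\big(|U_\sigma|+\rho|g_\sigma\phi_\sigma|+\rho^2|g_\sigma|\big).
$$

The other terms of $G_J$ are smooth in $\chi$, because $|\chi|$ is bounded below, and are polynomials of degree at most two in $(\chi',J)$. Their second variation changes by $O(\rho+|J|)\|\zeta\|_1^2$. Equation (15) thus gives

$$
\big|G^{(2)}-G_{\rm ref}^{(2)}\big|\le C\Big(\eta+\rho\ln\frac1\eta+\frac{\rho^2}{\eta}+|J|\Big)\|\zeta\|_1^2 . \tag{16}
$$

Choose $c_1$ small, and then $\eta$ and $J$ small. By Eq. (13), $G^{(2)}\ge(c_0/2)\|\zeta\|_1^2$ throughout the ball, both on the cell and on the line. So $G_J$ is strongly convex on the ball, and condition (B) holds at each of its points.

By Eq. (9), the first variation at $\psi_0$ is

$$
\int_{\rm cell}\Big[2\sum_\sigma U_\sigma\mathrm{Re}\,\psi_{0\sigma}^*\zeta_\sigma+\frac{2J}{R^2}\mathrm{Im}\,\zeta^\dagger\psi_0'+\frac{J^2}{R^4}\mathrm{Re}\,\psi_0^\dagger\zeta\Big]dx .
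$$

We estimate $U_\sigma\psi_{0\sigma}$ in $L^1$ near the nodes and in $L^2$ elsewhere. For $|J|\le\sqrt\eta$, the norm of the first variation is at most

$$
C\Big(\eta^2\ln\frac1\eta+\eta^2\sqrt d+|J|+J^2\sqrt d\Big)\le C\big(\eta^{3/2}+|J|\big).
$$

Strong convexity gives a unique minimizer $\chi_J$ on the ball, with $\|\chi_J-\psi_0\|_1\le C(\eta^{3/2}+|J|)$. It lies in the interior when

$$
|J|\le c_2\sqrt\eta \tag{17}
$$

and $c_2$, $\eta$ are small enough. This is condition (A). Equation (5) now gives a superfluid Bloch state for every such $J$, including $J=0$. The implicit function theorem shows that $\chi_J$ is smooth in $J$.

It remains to find the range of $k$. The symmetry (8) exchanges $G_J$ and $G_{-J}$, so uniqueness makes $k(J)$ odd. Equations (3) and (5) give $kd=-\partial_JG_J$. Let $H>0$ be the Hessian on $S$, and let $b$ be the $J$ derivative of the gradient. Differentiating along the minimizers, we find

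$$
\frac{dk}{dJ}=\Big\langle\frac1n\Big\rangle+\frac{(b,H^{-1}b)}{d}\ge\Big\langle\frac1n\Big\rangle\ge c, \tag{18}
$$

which is a form of Leggett's bound [13]. The band therefore covers $|k|\le c\sqrt\eta$, and part 1 of Theorem 1 follows.

For large $d$ we may take $\eta=1/d$. Then $k_*\ge c/\sqrt d$ while $k_0=\pi/d$, which is part 2. If $g_{ab}=g^{(0)}=0$, we apply this at $\Omega=1$ and rescale lengths. The rescaling preserves $\Omega d^2$, $k/k_0$ and the zero means, and gives part 3. ∎

Once $k_*>k_0$, the whole BZ is stable and the current keeps increasing through its edge. The states labeled $k,k\pm2k_0,\ldots$ obey the same Bloch boundary condition and carry different currents. All those within $[-k_*,k_*]$ are local minima of $F$. This is hysteresis in the energetic sense of Ref. [14], and the number of coexisting stable flows can be made arbitrarily large.

The mechanism can be read from Eq. (12). A node acts as a weak link with phase difference $\pi$ and a small negative stiffness. In one component nothing opposes that stiffness. Here the second component and the coherent coupling close a stiffer loop around the node, much as for a $\pi$ junction in a small superconducting ring [15]. Attraction placed at the node then lowers the mean of $g_\sigma$ at little cost in energy.

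*Sinusoidal lattices.—* We finally return to the out-of-phase NLs of Ref. [6], where $g_a=-g_b=\gamma(x)$ and $\gamma\propto\cos2k_0x$. By Theorem 2(b), no value of $\Omega$ stabilizes their lowest state if $g_{ab}\le0$. The next result gives the converse and reaches beyond the BZ edge.

**Theorem 3.** *Let $g_{ab}>0$, fix the mean density $\bar n$, and put*

$$
c_s^2=g_{ab}\bar n/2,\qquad k_c=\sqrt{k_0^2+c_s^2}>k_0 .
$$

*For any lattice amplitude and any $k_1<k_c$, there is a finite $\Omega_*$ such that, for $\Omega\ge\Omega_*$, the unpolarized branch issuing from the lower dressed plane wave exists and is dynamically stable on $|k|\le k_1$.*

To prove this, write $(\psi_a\pm\psi_b)/\sqrt2=e^{ikx}\chi_\pm$. We use the half-period symmetry noted in Refs. [6,7] and impose $\chi_\pm(x+d/2)=\pm\chi_\pm(x)$. Apart from the kinetic term, the integrand of Eq. (1) is

$$
-\tilde\mu n+\Omega|\chi_-|^2+\gamma n\,\mathrm{Re}(\chi_+^*\chi_-)+g_{ab}\big[n^2/4-(\mathrm{Re}\,\chi_+^*\chi_-)^2\big].
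$$

Apply $[\Omega+(k-i\partial_x)^2/2]^{-1}$, whose norm on $H^2$ is at most $1/\Omega$, to the equation for $\chi_-$. At $1/\Omega=0$ the resulting system has the solution $\chi=(\sqrt{\bar n},0)$ with $\tilde\mu=k^2/2+c_s^2$.

Put $K=4k_0$ and $E(\ell)=|\ell|\sqrt{c_s^2+\ell^2/4}$. The linearization at this solution is triangular, with the identity in the $\chi_-$ block. For each nonzero harmonic $\ell\in K\mathbb Z$ of $\chi_+$, its determinant is $E(\ell)^2-k^2\ell^2>0$. The zero harmonic is handled by fixing the phase and $\bar n$ and solving for $\tilde\mu$; its imaginary equation is redundant by phase invariance. The implicit function theorem gives the branch. It converges to the plane wave in $C^1$ as $\Omega\to\infty$, uniformly for $|k|\le k_1$.

Describe a perturbation $iw\psi+\zeta$ by

$$
v=\sqrt{\bar n}\,w,\qquad r=\psi^\dagger\zeta/|\psi|,\qquad\tau=e^{-ikx}(\zeta_a-\zeta_b)/\sqrt2,
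$$

and set $\mathcal N^2=\|v'\|^2+\|r\|_1^2+\|\tau\|_1^2$. In a Bloch sector of the half-period symmetry, $r$ and $v$ contain the wave numbers $\ell\in q+K\mathbb Z$. By complex conjugation it suffices to take $0\le q\le K/2$.

We look for a positive combination $Q-\lambda\Sigma$, a standard use of the Hamiltonian structure (compare Ref. [16]). By Eq. (4), $Q$ contains $v$ only through $v'$. The form $\Sigma$ contains $v$ only in a product with $r$, and $q\|v\|\le\|v'\|$. For $|\lambda|\le Cq$, convergence of the coefficients therefore gives

$$
\begin{aligned}
Q-\lambda\Sigma={}&\sum_\ell\Big[\Big(\frac{\ell^2}2+2c_s^2\Big)|r_\ell|^2+\frac{\ell^2}2|v_\ell|^2+2(k\ell-\lambda)\,\mathrm{Re}(ir_\ell^*v_\ell)\Big]\\
&+\tfrac12\|\tau'\|^2+\Omega\|\tau\|^2+O(\|\tau\|\mathcal N)+o(\mathcal N^2),
\end{aligned} \tag{19}
$$

uniformly in $k$ and $q$. Choose

$$
\lambda=kq-tE(q),\qquad t=\frac{kK}{E(q)+E(K-q)} .
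$$

Convexity gives $E(q)+E(K-q)\ge2E(K/2)=Kk_c$. Hence $|t|\le k_1/k_c$ and $|\lambda|\le Cq$. For integers $l\ge0$,

$$
k\ell-\lambda=\begin{cases}tE(q)+lkK,&\ell=q+lK,\\-tE(K-q)-lkK,&\ell=q-K-lK.\end{cases}
$$

The function $E$ is superadditive on $[0,\infty)$, and $E(K)\ge Kk_c$. Both cases thus give $|k\ell-\lambda|\le(k_1/k_c)E(\ell)$.

Since $E(\ell)$ is the geometric mean of the two diagonal coefficients, each bracket in Eq. (19) is at least $1-k_1/k_c$ times its diagonal part. For large $\Omega$ the errors are absorbed, and $Q-\lambda\Sigma\ge c\mathcal N^2$. A mode with nonreal frequency would have $Q=\Sigma=0$, hence $\mathcal N=0$. It would then be the zero-frequency phase mode, a contradiction. ∎

*Experimental feasibility.—* Theorem 3 concerns the standing-wave setup proposed in Ref. [6]. The value $g_{ab}\bar n=0.082\,k_0^2$ used there gives $k_c\simeq1.02\,k_0$. We have not evaluated $\Omega_*$.

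Theorem 1 is an existence result within mean-field theory, and its constants are not optimized. The NLs (14) have high contrast and narrow attractive regions, and the vortex crystal would have to be prepared, for example by phase imprinting. We do not claim that these parameters are within present reach. Equation (11) reduces the search for gentler reference fields to the positivity of one scalar Schrödinger operator.

*Summary and conclusion.—* Coherent coupling alone can make a pure NL superfluid. Suitable lattices exist for every nonzero Rabi frequency, even when all interactions are attractive on average. At finite coupling their stable band can extend over arbitrarily many BZs, which gives hysteresis between nonlinearly stable flows. Without the coupling and the interspecies interaction, no Bloch state of a pure NL is Landau stable. In out-of-phase sinusoidal NLs, the lowest state can be stabilized exactly when $g_{ab}>0$, and its branch is then dynamically stable beyond the BZ edge at finite coupling. Whether a sinusoidal NL with $g_{ab}=0$ has a superfluid excited band remains open.

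**References**

1. R. Yamazaki, S. Taie, S. Sugawa, and Y. Takahashi, Phys. Rev. Lett. **105**, 050405 (2010).
2. Y. V. Kartashov, B. A. Malomed, and L. Torner, Rev. Mod. Phys. **83**, 247 (2011).
3. S.-L. Zhang, Z.-W. Zhou, and B. Wu, Phys. Rev. A **87**, 013633 (2013).
4. R. Dasgupta, B. P. Venkatesh, and G. Watanabe, Phys. Rev. A **93**, 063618 (2016).
5. J. Hong, C. Wang, and Y. Zhang, arXiv:2304.07452.
6. G. Watanabe and Y. Zhang, Phys. Rev. A **98**, 013625 (2018); arXiv:1801.08959.
7. H. He and Y. Zhang, arXiv:2105.13682.
8. V. M. Kaurov and A. B. Kuklov, Phys. Rev. A **71**, 011601(R) (2005).
9. B. A. Malomed and Yu. A. Stepanyants, Chaos **20**, 013130 (2010); E. Ding *et al.*, "Exact states in waveguides with periodically modulated nonlinearity," arXiv:1711.02632.
10. B. Wu and Q. Niu, New J. Phys. **5**, 104 (2003).
11. J. S. Langer and V. Ambegaokar, Phys. Rev. **164**, 498 (1967); D. E. McCumber, Phys. Rev. **172**, 427 (1968).
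12. S. Alama and G. Tarantello, Calc. Var. Partial Differ. Equ. **1**, 439 (1993).
13. A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).
14. E. J. Mueller, Phys. Rev. A **66**, 063603 (2002).
15. L. N. Bulaevskii, V. V. Kuzii, and A. A. Sobyanin, JETP Lett. **25**, 290 (1977).
16. T. Gallay and M. Hărăguş, J. Differ. Equ. **234**, 544 (2007).
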